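\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathcal P}

\begin{document}

\title{Global existence for the equivariant harmonic map heat flow from $B^2$ to $S^2$ by multi-bubble supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Samuelian's theorem that the $D$-equivariant harmonic map heat flow from $B^2$ to $S^2$, with arbitrary smooth time-dependent boundary data, has no finite-time singularity when $D\geq 2$. A sum of any number of harmonic maps is a supersolution, provided each one shrinks at an explicit rate fixed by the preceding ones. These sums exist for all time and dominate data of any size, so the theorem follows from the comparison principle. No energy estimate or blow-up analysis is needed.
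\end{abstract}

\textbf{Keywords:} harmonic map heat flow, equivariant, global existence, supersolution, comparison principle

\tableofcontents

\section{Introduction}

This note concerns the harmonic map heat flow $\Phi_t=\Delta\Phi+|\nabla\Phi|^2\Phi$ for maps from the unit disk $B^2$ to the sphere $S^2$, with prescribed initial and boundary values. Given an integer $D\geq1$, the map $\Phi$ is called $D$-equivariant if
\begin{equation}\label{eq:ansatz}
\Phi(re^{i\theta},t)=\left(e^{iD\theta}\sin v(r,t),\ \cos v(r,t)\right)\in\mathbb C\times\mathbb R .
\end{equation}
For such maps the flow reduces to a scalar problem for the inclination coordinate $v$:
\begin{equation}\label{eq:HMF}
\begin{aligned}
v_t&=v_{rr}+\frac{v_r}{r}-D^2\,\frac{\sin(2v)}{2r^2}, && (r,t)\in(0,1)\times(0,T),\\
v&=v_0, && (r,t)\in\big(\{0,1\}\times[0,T)\big)\cup\big((0,1)\times\{0\}\big).
\end{aligned}
\end{equation}

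By the work of Struwe (\cite{Struwe}) and Qing (\cite{Qing}), singularities of the two-dimensional flow are caused by the concentration of harmonic spheres, called bubbles. For $D=1$, Chang and Ding (\cite{CD}) used stationary solutions as barriers to rule this out in finite time when $|v_0|\leq\pi$. Chang, Ding and Ye (\cite{CDY}) then showed, with a subsolution, that blow-up does occur once the boundary value exceeds $\pi$. Degree two behaves differently: Grotowski and Shatah (\cite{GS}) obtained global regularity on the disk from the maximum principle, under a pointwise restriction on the data (see also the account in \cite[Section 1]{GR}).

Data of unrestricted size have since been treated by modulation analysis. On the whole plane, starting from the bubble decomposition of Jendrej and Lawrie (\cite{JL}), global existence and a classification of the dynamics were obtained by Kim and Merle (\cite{KM}) for $D\geq3$ and by Jeong and Kim (\cite{JK}) for $D=2$. On the disk, Samuelian (\cite{Sam26}) excluded finite-time blow-up for all $D\geq2$ and all smooth time-dependent data. That proof combines a profile decomposition, the single-bubble theorem of \cite{vdH,Sam25}, coercivity and modulation estimates, and a collision-interval argument.

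Our purpose is to prove the theorem of \cite{Sam26} without any of these tools. By a \emph{solution on $[0,T)$} we mean a function that is continuous on $[0,1]\times[0,T)$, is of class $C^{2,1}$ on $(0,1)\times(0,T)$, and satisfies \eqref{eq:HMF}. This class contains the solutions studied in \cite{Sam25,Sam26}.

\begin{theorem}[Global existence]\label{thm:main}
Let $D\geq2$ and $v_0=r^D\tilde v_0$ with $\tilde v_0\in C^\infty([0,1]\times[0,+\infty))$. Then \eqref{eq:HMF} has a solution $v$ on $[0,+\infty)$, every solution on an interval $[0,T)$ is a restriction of $v$, and the map \eqref{eq:ansatz} is smooth on $\overline{B^2}\times(0,+\infty)$. In particular, no solution blows up in finite time.

Moreover, if $T<+\infty$ and $N$ is an integer such that $|\tilde v_0|\leq N$ on $[0,1]\times[0,T]$, then
\begin{equation}\label{eq:mainbound}
|v(r,t)|\leq C(D,N,T)\,r^D,\qquad (r,t)\in[0,1]\times[0,T].
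\end{equation}
\end{theorem}

\begin{remark}
The constant in \eqref{eq:mainbound} is explicit and involves no derivative of the data. It grows with $T$, which is consistent with the examples of infinite-time blow-up in \cite{Sam25}.
\end{remark}

The argument has three steps. In Section \ref{sec:super}, we show that a supersolution of size $O(r^2)$ remains a supersolution after the addition of a bubble that shrinks fast enough. Repeating this $N$ times produces a global supersolution lying between $Nr^D$ and $C(D,N,t)r^D$. In Section \ref{sec:comparison}, the comparison principle turns this into \eqref{eq:mainbound}. In Section \ref{sec:end}, we note that $r^{-D}v$ solves a heat equation with a smooth nonlinearity, so that its boundedness prevents blow-up. The only facts taken from the literature are textbook properties of the linear heat equation, which are used in Appendix \ref{app:local}.

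The method belongs to the line of work \cite{CD,CDY,GS}, and \cite{GS} is its closest predecessor. Building a barrier from two arctangent profiles, one of them with a moving scale, is an idea of \cite{CDY}. That barriers give global regularity in degree two was discovered in \cite{GS}. We claim no novelty for barriers with one or two bubbles, for the comparison principle, or for the substitution $u=r^{-D}v$. What we add is the observation that bubbles can be stacked indefinitely, which removes every restriction on the size of the data.

\section{Notation}

Throughout, $D\geq2$. We write
\[
\Pp(\psi)=\psi_t-\psi_{rr}-\frac{\psi_r}{r}+D^2\,\frac{\sin(2\psi)}{2r^2},
\]
and call $\psi$ a \emph{supersolution} if $\Pp(\psi)\geq0$. The operator is odd: $\Pp(-\psi)=-\Pp(\psi)$.

A \emph{bubble} is a function
\[
\alpha(r,t)=2\arctan\big(a(t)r^D\big),
\]
where $a$ is smooth and positive. It takes values in $[0,\pi)$, so $\sin\alpha\geq0$. Since $\sin\alpha=2ar^D/(1+a^2r^{2D})$, one has
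\[
\alpha_t=\frac{a'}{a}\sin\alpha,\qquad r\alpha_r=D\sin\alpha,\qquad r(r\alpha_r)_r=D^2\sin\alpha\cos\alpha,
\]
and therefore
\begin{equation}\label{eq:bubble}
\Pp(\alpha)=\frac{a'}{a}\sin\alpha .
\end{equation}

\section{Multi-bubble supersolutions}\label{sec:super}

The starting point is that the interaction of a bubble $\alpha$ with any other function carries the same factor $\sin\alpha$ as \eqref{eq:bubble}. It can therefore be compensated by the choice of $a'/a$.

\begin{lemma}[Adding a bubble]\label{lem:add}
If $\alpha=2\arctan(a(t)r^D)$ is a bubble and $\psi$ is of class $C^{2,1}$, then for $r>0$
\begin{equation}\label{eq:add}
\Pp(\psi+\alpha)=\Pp(\psi)+\left(\frac{a'}{a}-\frac{2D^2}{r^2}\,\sin\psi\,\sin(\psi+\alpha)\right)\sin\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Only the last term of $\Pp$ is nonlinear, so
\[
\Pp(\psi+\alpha)=\Pp(\psi)+\Pp(\alpha)-\frac{D^2}{2r^2}\big[\sin(2\psi)+\sin(2\alpha)-\sin(2\psi+2\alpha)\big].
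\]
The bracket is equal to
\[
2\sin(\psi+\alpha)\big[\cos(\psi-\alpha)-\cos(\psi+\alpha)\big]=4\sin(\psi+\alpha)\sin\psi\,\sin\alpha .
\]
Inserting \eqref{eq:bubble} gives \eqref{eq:add}.
\end{proof}

Set $A_0=0$ and $\psi_0=0$. For $N\geq0$, $t\geq0$ and $0\leq r\leq1$, define recursively
\begin{equation}\label{eq:recursion}
\begin{gathered}
a_{N+1}(t)=\exp\left(4D^2\int_0^tA_N(s)\,ds\right),\qquad A_{N+1}=A_N+a_{N+1},\\
\psi_{N+1}=\psi_N+2\arctan\big(a_{N+1}(t)\,r^D\big).
\end{gathered}
\end{equation}
By induction, each $a_j$ is finite, smooth and nondecreasing on $[0,+\infty)$, with $a_j\geq1$.

\begin{proposition}[Arbitrarily large global supersolutions]\label{prop:super}
For every $N\geq0$, the function $\psi_N$ is a supersolution on $(0,1)\times(0,+\infty)$, and
\begin{equation}\label{eq:twosided}
Nr^D\leq\psi_N(r,t)\leq2A_N(t)\,r^D,\qquad (r,t)\in[0,1]\times[0,+\infty).
\end{equation}
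\end{proposition}

\begin{proof}
One has $x\leq2\arctan x$ for $0\leq x\leq1$, and $\arctan x\leq x$ for $x\geq0$. As $a_j\geq1$ and $r\leq1$, it follows that
\[
r^D\leq2\arctan(r^D)\leq2\arctan(a_jr^D)\leq2a_jr^D .
\]
Summing over $1\leq j\leq N$ proves \eqref{eq:twosided}.

Clearly $\Pp(\psi_0)=0$. Suppose that $\Pp(\psi_N)\geq0$. By \eqref{eq:twosided}, and because $D\geq2$ and $r\leq1$,
\begin{equation}\label{eq:key}
\frac{2D^2}{r^2}\,|\sin\psi_N|\leq4D^2A_N\,r^{D-2}\leq4D^2A_N=\frac{a_{N+1}'}{a_{N+1}} .
\end{equation}
Apply Lemma \ref{lem:add} with $\psi=\psi_N$ and $a=a_{N+1}$. The parenthesis in \eqref{eq:add} is nonnegative by \eqref{eq:key}, and so is $\sin\alpha$. Hence $\Pp(\psi_{N+1})\geq\Pp(\psi_N)\geq0$.
\end{proof}

\begin{remark}
The hypothesis $D\geq2$ is used only in \eqref{eq:key}. The first coefficients are $a_1=1$ and $a_2=e^{4D^2t}$, and the later ones grow like iterated exponentials. For $D=2$, this is the type of concentration found in \cite{JK} for actual solutions on the plane.
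\end{remark}

\section{Comparison principle and a priori bound}\label{sec:comparison}

The next lemma is classical (compare \cite{CD,Sam25}). We include the proof because the equation is singular at $r=0$.

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $v$ and $\psi$ be continuous on $[0,1]\times[0,T)$ and of class $C^{2,1}$ on $(0,1)\times(0,T)$, with $\Pp(v)\leq0\leq\Pp(\psi)$. Suppose that $v=\psi=0$ at $r=0$, and that $v\leq\psi$ at $r=1$ and at $t=0$. Then $v\leq\psi$ on $[0,1]\times[0,T)$.
\end{lemma}

\begin{proof}
Fix $0<T'<T$. By uniform continuity, there is $\delta\in(0,1)$ such that $|v|,|\psi|\leq\pi/4$ on $[0,\delta]\times[0,T']$. Put $w=v-\psi$ and $L=1+D^2\delta^{-2}$.

Suppose that the maximum of $e^{-Lt}w$ over $[0,1]\times[0,T']$ is positive. It is then attained at a point with $0<r<1$ and $0<t\leq T'$. At this point $w>0$, $w_r=0$, $w_{rr}\leq0$ and $w_t\geq Lw$, so that
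\[
Lw\leq w_t-w_{rr}-\frac{w_r}{r}\leq\frac{D^2}{2r^2}\big(\sin(2\psi)-\sin(2v)\big).
\]
If $r\leq\delta$, the right-hand side is negative, since $-\pi/4\leq\psi<v\leq\pi/4$. If $r>\delta$, it is at most $D^2\delta^{-2}w<Lw$. Both cases are impossible. Thus $w\leq0$ for $t\leq T'$, and $T'<T$ was arbitrary.
\end{proof}

\begin{corollary}[A priori bound]\label{cor:bound}
Let $v$ be a solution of \eqref{eq:HMF} on $[0,T)$, and let $N$ be an integer such that $|v_0|\leq Nr^D$ on $[0,1]\times[0,T)$. Then
\[
|v(r,t)|\leq\psi_N(r,t)\leq2A_N(t)\,r^D,\qquad (r,t)\in[0,1]\times[0,T).
\]
\end{corollary}

\begin{proof}
Both $v$ and $\psi_N$ vanish at $r=0$. At $r=1$ and at $t=0$, one has $|v|\leq Nr^D\leq\psi_N$ by \eqref{eq:twosided}. Since $\Pp(\pm v)=0\leq\Pp(\psi_N)$, Lemma \ref{lem:comparison} gives $\pm v\leq\psi_N$. The second inequality is part of \eqref{eq:twosided}.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

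Let $B$ be the unit ball of $\mathbb R^{2D+2}$. We identify radial functions of $y\in\overline B$ with functions of $r=|y|$. Write $s-\frac12\sin(2s)=s^3H(s^2)$, where $H$ is entire. For $v=r^Du$, one has
\[
v_{rr}+\frac{v_r}{r}-\frac{D^2v}{r^2}=r^D\left(u_{rr}+\frac{2D+1}{r}\,u_r\right).
\]
Hence, for $r>0$, the equation $\Pp(v)=0$ is equivalent to
\begin{equation}\label{eq:lifted}
u_t=\Delta_yu+F(y,u),\qquad F(y,u)=D^2|y|^{2D-2}\,u^3\,H\big(|y|^{2D}u^2\big).
\end{equation}
The function $F$ is smooth on $\overline B\times\mathbb R$ and radial in $y$. Let $u$ be the radial solution of \eqref{eq:lifted} on $[0,T_*)$ given by Proposition \ref{prop:local}, with initial value $\tilde v_0(|y|,0)$ and boundary value $\tilde v_0(1,t)$. Then $v=r^Du$ is a solution of \eqref{eq:HMF} on $[0,T_*)$.

Take any finite $T\leq T_*$ and any integer $N\geq\max_{[0,1]\times[0,T]}|\tilde v_0|$. By Corollary \ref{cor:bound} and the continuity of $u$ at $y=0$,
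\[
|u|\leq2A_N(T)\quad\text{on }\overline B\times[0,T).
\]
If $T_*$ were finite, the choice $T=T_*$ would contradict the last assertion of Proposition \ref{prop:local}. Therefore $T_*=+\infty$, and \eqref{eq:mainbound} holds with $C(D,N,T)=2A_N(T)$.

If $\hat v$ is any solution of \eqref{eq:HMF} on an interval $[0,T)$, Lemma \ref{lem:comparison} gives both $\hat v\leq v$ and $v\leq\hat v$. So $\hat v$ is a restriction of $v$.

Finally, restricting $u$ to a two-dimensional plane through the origin shows that $u(|z|,t)$ is smooth on $\overline{B^2}\times(0,+\infty)$, where $z=re^{i\theta}$. The map \eqref{eq:ansatz} can be written as
\[
\Phi=\left(z^Du\,\frac{\sin v}{v},\ \cos v\right),
\]
and $(\sin v)/v$ and $\cos v$ are entire functions of $v^2=|z|^{2D}u^2$. Hence $\Phi$ is smooth on $\overline{B^2}\times(0,+\infty)$. \qed

\appendix

\section{Local existence for semilinear heat equations}\label{app:local}

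We recall the standard continuation criterion in the form used above, together with its proof.

\begin{proposition}[Local existence and continuation]\label{prop:local}
Let $B$ be the unit ball of $\mathbb R^n$. Let $F\in C^\infty(\overline B\times\mathbb R)$ be radial in its first variable, let $b\in C^\infty([0,+\infty))$, and let $u_0\in C(\overline B)$ be radial with $u_0=b(0)$ on $\partial B$. Then there exist $T_*\in(0,+\infty]$ and a radial function
\[
u\in C\big(\overline B\times[0,T_*)\big)\cap C^\infty\big(\overline B\times(0,T_*)\big)
\]
such that $u_t=\Delta u+F(y,u)$, $u(\cdot,0)=u_0$, and $u(\cdot,t)=b(t)$ on $\partial B$. If $T_*<+\infty$, then $u$ is unbounded on $\overline B\times[0,T_*)$.
\end{proposition}

\begin{proof}
Let $X$ be the space of continuous radial functions on $\overline B$ that vanish on $\partial B$, with the supremum norm. The Dirichlet heat semigroup $e^{t\Delta}$ is strongly continuous on $X$. For $t>0$, it maps bounded radial functions into $X$ without increasing the norm.

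We look for $w=u-b(t)$, which should solve $w_t=\Delta w+G(y,t,w)$ with zero boundary values, where $G(y,t,w)=F(y,w+b(t))-b'(t)$. Start from $t_0=0$ and $w(0)=u_0-b(0)\in X$. Given $t_k$ and $w(t_k)\in X$, put
\[
M_k=\|w(t_k)\|_X+1,\qquad K_k=\max_{\overline B\times[0,t_k+1]\times[-M_k,M_k]}\big(|G|+|G_w|\big),\qquad t_{k+1}=t_k+\frac1{1+2K_k}.
\]
The map
\[
w\longmapsto e^{(t-t_k)\Delta}w(t_k)+\int_{t_k}^te^{(t-s)\Delta}G(\cdot,s,w(s))\,ds
\]
sends the closed ball of radius $M_k$ in $C([t_k,t_{k+1}];X)$ into itself, with Lipschitz constant at most $1/2$. Its fixed point extends $w$ up to time $t_{k+1}$. In this way we obtain a mild solution on $[0,T_*)$, where $T_*=\lim t_k$. If $T_*<+\infty$, then $K_k\to+\infty$, which forces $M_k\to+\infty$. So $w$, and hence $u$, is unbounded in that case.

It remains to check smoothness. The source term $G(y,t,w)$ is bounded on $\overline B\times[0,T']$ for each $T'<T_*$. The linear $L^p$ estimates then show that $w$ is locally H\"older continuous on $\overline B\times(0,T_*)$, and repeated use of the interior and boundary Schauder estimates shows that it is smooth there (see \cite[Chapter IV]{LSU} for these estimates).
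\end{proof}

\end{document}
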